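\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb, latexsym}

\newcommand{\converges}{\mathord{\downarrow}}
\newcommand{\diverges}{\mathord{\uparrow}}
\DeclareMathOperator{\dom}{dom}
\newcommand{\uhr}{\upharpoonright}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{q}[thm]{Question}
\newtheorem{oq}[thm]{Open Question}

\title[No Turing Degree Is Half of a Minimal Pair]{No Turing Degree Is
Half of a Minimal Pair in the Generic Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every nonzero embedded Turing degree has a nonzero common
lower bound with every nonzero generic degree. Thus, in both the
uniform and the nonuniform generic degrees, each half of a minimal
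pair is quasiminimal. This result strengthens Igusa's theorem on
relative generic computability, and gives a negative answer to
Hirschfeldt's question of whether every nonzero generic degree is half
of a minimal pair. We also show that the generic degree of a
Martin-L\"of random set is never half of a minimal pair, and that if
the degrees of two sets form a minimal pair, then one of the sets has
a $\Delta^0_2$ coarse description.
\end{abstract}

\maketitle

An algorithm that sometimes fails to halt can still be useful, as long
as its answers are correct and its failures are rare. Kapovich,
Myasnikov, Schupp, and Shpilrain~\cite{KMSS} made this idea precise in
their work on decision problems in group theory, and Jockusch and
Schupp~\cite{JocSch} brought it into computability theory. (The survey
\cite{JocSch2} describes much of the work that followed.) Rarity is
measured by asymptotic density: $S \subseteq \omega$ has \emph{density
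$d$} if $\lim_n |S \cap [0,n)|/n = d$.

\begin{defn}
A partial function $g$ is a \emph{generic description} of a set $A$ if
$\dom g$ has density $1$ and $g$ agrees with $A$ on its domain. We
call $A$ \emph{generically computable} (\emph{relative to $X$}) if
some such $g$ is partial computable (relative to $X$). A \emph{coarse
description} of $A$ is a set that agrees with $A$ on a set of density
$1$.
\end{defn}

Generic descriptions are compared by applying enumeration operators to
their graphs. Doing so leads to two reducibilities, which Dzhafarov
and Igusa~\cite{DI} showed to be different.

\begin{defn}
A set $A$ is \emph{uniformly generically reducible} to $B$ if a single
enumeration operator takes every generic description of $B$ to a
generic description of $A$. If the operator is allowed to depend on
the description of $B$, then $A$ is \emph{nonuniformly generically
reducible} to $B$.
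\end{defn}

In each of the resulting degree structures, the generically computable
sets form the least degree $\mathbf 0$. Two nonzero degrees form a
\emph{minimal pair} if $\mathbf 0$ is their only common lower bound.

Both structures contain a copy of the Turing degrees. Let $R_e$ be the
set of odd multiples of $2^e$, and let $\mathcal R(X) = \bigcup_{e \in
X} R_e$. Every generic description of $\mathcal R(X)$ uniformly
computes $X$. So a set is reducible to $\mathcal R(X)$, in either
sense, if and only if it is generically computable relative to $X$
(see~\cite{JocSch,Igusa2}). We call the degree of $\mathcal R(X)$ an
\emph{embedded Turing degree}. A nonzero generic degree is
\emph{quasiminimal} if it bounds no nonzero embedded Turing degree.

Minimal pairs are plentiful in the Turing degrees, where every nonzero
degree is half of one. Hirschfeldt, Jockusch, Kuyper, and
Schupp~\cite{HJKS} showed that the same holds of the uniform and
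nonuniform coarse degrees, and that almost every set will serve as the
other half. The first sign that the generic degrees behave differently
was the following theorem, whose $\Delta^0_2$ case is due to Downey,
Jockusch, and Schupp~\cite{DJS}.

\begin{thm}[Igusa~\cite{Igusa}]
\label{igthm}
For any noncomputable $X$ and $Y$, some set is generically computable
relative to each of $X$ and $Y$ without being generically computable.
\end{thm}

In other words, no two embedded Turing degrees form a minimal pair.
Hirschfeldt~\cite{Hir} showed that minimal pairs nevertheless exist in
both structures, by building one out of two $\Delta^0_2$ sets of
density $1$. He then asked how common they are.

\begin{q}[Hirschfeldt~\cite{Hir}]
\label{question}
Is every nonzero (uniform or nonuniform) generic degree half of a
minimal pair? More generally, how are the minimal pairs distributed,
for instance with respect to measure?
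\end{q}

Royer~\cite{Royer} showed that the pairs of sets whose generic degrees
form a minimal pair have measure $0$. Both that result and
Theorem~\ref{igthm} place a hypothesis on each of the two sets. They
leave open the possibility that every nonzero degree has a partner,
built for it by some version of Hirschfeldt's method. Our main result
rules out this possibility, by showing that one of the two Turing
degrees in Theorem~\ref{igthm} can be replaced by an arbitrary nonzero
generic degree.

\begin{thm}
\label{main}
Suppose that $X$ is not computable and $B$ is not generically
computable. Then there is a set $C$ that is not generically
computable, but is generically computable relative to $X$ and
uniformly generically reducible to $B$.
\end{thm}

\begin{cor}
\label{maincor}
In the uniform generic degrees, and in the nonuniform generic degrees,
every half of a minimal pair is quasiminimal. In particular, no
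embedded Turing degree is half of a minimal pair.
\end{cor}

Thus the first part of Question~\ref{question} has a negative answer
in both cases. It also follows that neither generic degree structure
is elementarily equivalent to the uniform or the nonuniform coarse
degrees. Sufficiently random sets have quasiminimal degree, as shown
by Cholak and Igusa~\cite{CI}, so Corollary~\ref{maincor} says nothing
about them. A separate argument shows that they have no partners
either. (See~\cite{DowHir} for background on randomness.)

\begin{thm}
\label{randthm}
Suppose that $Z$ is Martin-L\"of random and $B$ is not generically
computable. Then some set that is not generically computable is
uniformly generically reducible to both $Z$ and $B$. Hence, for almost
every set, neither its uniform nor its nonuniform generic degree is
half of a minimal pair.
\end{thm}

Our third result confines one side of every minimal pair to a
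countable union of classes modulo sets of density $0$. It implies that
the pairs of sets whose degrees form a minimal pair are meager as well
as null.

\begin{thm}
\label{coarsethm}
If neither $A_0$ nor $A_1$ has a $\Delta^0_2$ coarse description, then
some set that is not generically computable is uniformly generically
reducible to both $A_0$ and $A_1$.
\end{thm}

The proof of Theorem~\ref{coarsethm} is an adaptation of the leftmost
path argument in~\cite{Igusa}. That argument does not seem to reach
Theorem~\ref{main}, since it depends on both sets staying away from
the $\Delta^0_2$ path being followed, and $B$ might have density $1$.
Instead, we build two candidates for $C$, and show that a generic
computation of the second one makes the first one work. The only
property of $X$ we use is that it does not belong to a finite
$\Pi^0_1$ class.

We begin with some notation. We then prove Theorem~\ref{coarsethm},
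which is needed for the other two theorems, followed by
Theorems~\ref{main} and~\ref{randthm}. We end with an example showing
that Corollary~\ref{maincor} does not extend to joins, and some open
questions.

\medskip

Let $W_0,W_1,\ldots$ list the c.e.\ sets, with at most one number
entering each $W_e$ at each stage. We identify finite objects with
their codes. The \emph{gap} of a set $U$ in a nonempty finite set $I$
is $|I \setminus U|/|I|$, and its gap in $\emptyset$ is $0$. Let $J_m
= [2^m,2^{m+1})$. We will use two standard facts. A set has density
$1$ if and only if its gap in $J_m$ tends to $0$; and a set has
density $0$ if and only if its intersection with each $R_e$ does. The
following definition lets us build sets of density $1$ without keeping
track of where their parts are located.

\begin{defn}
An \emph{array} is a computable family $(I_{e,t})_{e,t \in \omega}$ of
pairwise disjoint finite sets, given by canonical indices, each of
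which is empty or has size a power of $2$. We call the $I_{e,t}$
\emph{blocks}, their elements \emph{positions}, and $\bigcup_t
I_{e,t}$ \emph{column $e$}. A set is \emph{large} if, for each $e$,
its gap in $I_{e,t}$ tends to $0$ as $t \to \infty$.

A \emph{problem} consists of an array and a set $K$ of positions,
called \emph{holes}, whose complement is large. We denote the problem
by $K$ as well. A \emph{solution} to $K$ is a large set containing no
holes. We write $K \leq A$ if some enumeration operator takes every
generic description of $A$ to a solution to $K$.
\end{defn}

When we define a problem below, the solutions that we exhibit will
also show that the complement of the set of holes is large.

\begin{lem}
\label{coding}
For each problem $K$ there is a set $C_K$ of density $1$, together
with enumeration operators that take solutions to $K$ to generic
descriptions of $C_K$, and vice versa. Hence $C_K$ is generically
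computable relative to $X$ if and only if $K$ has an $X$-c.e.\
solution, and $K \leq A$ implies that $C_K$ is uniformly generically
reducible to $A$.
\end{lem}

\begin{proof}
Choose a computable function $m(e,t)>e$, strictly increasing in $t$,
with $2^{m(e,t)-e-1} \geq |I_{e,t}|$. The set $R_e \cap J_{m(e,t)}$
has $2^{m(e,t)-e-1}$ elements. If $I_{e,t} \neq \emptyset$ then divide
this set into parts of equal size, one for each position in $I_{e,t}$.
Let $U^*$ be the result of removing from $\omega$ the parts of all
positions not in $U$. By the two facts above, $U^*$ has density $1$ if
and only if $U$ is large.

Let $C_K = (\omega \setminus K)^*$. If $U$ is a solution, then the
function with domain $U^*$ and constant value $1$ is a generic
description of $C_K$. If $g$ is a generic description of $C_K$, then
let $U$ be the set of positions whose parts meet $g^{-1}(1)$. This set
contains no holes, and it is large because $U^* \supseteq g^{-1}(1)$.
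Both translations are given by enumeration operators.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{coarsethm}]
Let $A = A_0 \oplus A_1$. For a finite or infinite binary sequence
$\tau$, let $\tau^0$ and $\tau^1$ be the sequences of its
even-numbered and odd-numbered bits, respectively. By
Lemma~\ref{coding}, it is enough to build a problem $K \leq A_0,A_1$
with no c.e.\ solution.

Fix $e$. We define column $e$ by recursion on $t$, along with strings
$\tau_t$. Let $Q_t$ be the clopen class of all $Y \in 2^\omega$ that
extend no $\tau_u$ with $u<t$ and $(e,u) \in W_e[t]$. If $Q_t =
\emptyset$ then let $I_{e,t} = \emptyset$. Otherwise, let $I_{e,t} =
\{(e,t)\}$, let $P_t$ be the leftmost element of $Q_t$, and let
$\tau_t$ be the shortest initial segment of $P_t$ that is not among
the earlier $\tau_u$. The position $(e,t)$ is a hole if $\tau_t \prec
A$.

The $Q_t$ decrease, so if one of them is empty then the column is
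finite. Otherwise, the $P_t$ converge to the leftmost element $P$ of
$\bigcap_t Q_t$, which is therefore $\Delta^0_2$. In this case
$|\tau_t| \to \infty$, since the $\tau_t$ are distinct, and every
initial segment of $P$ is equal to some $\tau_t$.

Given a generic description $g$ of $A_j$, enumerate $(e,t)$ whenever
$g$ disagrees with $\tau_t^j$. No hole is enumerated. If column $e$ is
infinite, then $P^j$ is not a coarse description of $A_j$, so it
differs from $A_j$ at some point of $\dom g$. Thus we enumerate all
but finitely many positions in each column, and $K \leq A_j$.

Suppose that $W_e$ is a solution. Then $A \in Q_t$ for all $t$, so $P$
is defined. There are infinitely many $t$ with $\tau_t \prec P$, and
for none of them is $(e,t) \in W_e$, since $P \in \bigcap_t Q_t$. So
$W_e$ is not large, which is a contradiction.
\end{proof}

The next lemma reduces Theorems~\ref{main} and~\ref{randthm} to the
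case where $B$ has density $1$. Its conclusion is the property called
density-$1$-bounding in~\cite{CI} (see also~\cite{Igusa2}).

\begin{lem}
\label{extract}
If $B$ is not generically computable, then there is a set $E$ of
density $1$ that is uniformly generically reducible to $B$ and is not
generically computable.
\end{lem}

\begin{proof}
If $B$ has no $\Delta^0_2$ coarse description, then use the set $C_K$
from the previous proof, with $A_0=A_1=B$. So suppose that $L$ is a
$\Delta^0_2$ coarse description of $B$. Again we build a problem $K
\leq B$ with no c.e.\ solution.

By listing the changes in a computable approximation to $L$, we obtain
a computable sequence of pairs $(k_t,\beta_t)$, with $\beta_t :
J_{k_t} \to \{0,1\}$, in which each $k$ occurs at least once and only
finitely often, and $\beta_t = L \uhr J_k$ at the last occurrence of
$k$. Let $I_{e,t} = \{(e,t,p) : p \in J_{k_t}\}$. We regard $(e,t,p)$
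as asserting that $B(p) = \beta_t(p)$. The block $I_{e,t}$ is
\emph{superseded} at the least stage $t'>t$ with $k_{t'}=k_t$, if
there is one. A position in $I_{e,t}$ is \emph{accepted} if it enters
$W_e$, and does so no later than stage $t'$ when $t'$ exists. The set
of accepted positions is c.e. Among the accepted positions in column
$e$ that make false assertions, the first to enter $W_e$, if any, is a
hole. There are no other holes.

Given a generic description $g$ of $B$, enumerate a position $x$ in
column $e$ if any of the following holds.
\begin{enumerate}
\item The assertion of $x$ is confirmed by $g$.
\item The block of $x$ is superseded at a stage $t'$, and $x \notin
W_e[t']$.
\item For some $s$, an accepted position of column $e$ that is in
$W_e[s]$ has its assertion refuted by $g$, and $x \notin W_e[s]$.
\end{enumerate}
In none of these cases is $x$ a hole. If $g$ refutes some accepted
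position of column $e$, then by (3) we enumerate almost every position
in that column. Suppose that it does not, and that $x=(e,t,p)$ is not
enumerated although $p \in \dom g$. By (1), $g$ refutes $x$, so $x$ is
not accepted. By (2), its block is never superseded, so $L(p) =
\beta_t(p) \neq B(p)$. Thus our gap in $I_{e,t}$ is at most the gap of
$\{p \in \dom g : L(p)=B(p)\}$ in $J_{k_t}$, which tends to $0$. So $K
\leq B$.

Suppose that $W_e$ is a solution. Then every accepted position of
column $e$ makes a true assertion. In a block that is never
superseded, every position in $W_e$ is accepted, and there is such a
block for each $k$. Since $W_e$ is large, these assertions form a
partial computable generic description of $B$, contrary to hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $E$ be as in Lemma~\ref{extract}. We will define problems $K_1$
and $K_2$ with the following properties.
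\begin{enumerate}
\item $K_1 \leq E$, and $K_1$ has no c.e.\ solution.
\item $K_2 \leq E$, and $K_2$ has an $X$-c.e.\ solution.
\item If $K_2$ has a c.e.\ solution, then $K_1$ has an $X$-c.e.\
solution.
\end{enumerate}
The theorem then follows by Lemma~\ref{coding}: we take $C = C_{K_1}$
if $K_2$ has a c.e.\ solution, and $C = C_{K_2}$ otherwise.

The blocks of $K_1$ are the sets $I_{i,m}=\{(i,q,y) : q \in J_m \wedge
y<2^m\}$. For $q \in J_m$, let $\psi(i,q)$ be the first $y<2^m$ such
that $(i,q,y)$ enters $W_i$, if there is one. The holes of $K_1$ are
the positions $(i,q,\psi(i,q))$ such that $\psi(i,q)\converges$ and $q
\notin E$.

Given a generic description $g$ of $E$, the positions $(i,q,y)$ with
$g(q)=1$ form a solution, so $K_1 \leq E$. If $W_i$ were a solution,
then $\{q : \psi(i,q)\converges\}$ would be a c.e.\ subset of $E$ of
density $1$, and $E$ would be generically computable. Thus property
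(1) holds.

\medskip

Before defining $K_2$, we describe the idea behind it. Once
$\psi(i,q)$ converges, we can safely enumerate all but one of the
positions $(i,q,y)$. So to solve $K_1$ it is enough to learn, for most
of the other $q$, that $\psi(i,q)$ will never converge unless $q \in
E$. We extract this information from a c.e.\ solution to $K_2$ by
asking it questions of the form ``supposing that $q \notin E$, what is
$X \uhr n$?'' For $q \in J_m$, a question is arranged so that the
answer is a list of fewer than $2^m$ strings, no matter how large $n$
is.

If we could ask such a question for every $n$, then $q \notin E$ would
place $X$ in a finite $\Pi^0_1$ class, which is impossible. (Trees of
bounded width are used in a similar way in the study of frequency
computations and bounded queries; see e.g.\ Kummer~\cite{Kummer}.) But
a generic description of $E$ that is undefined at $q$ must leave a gap
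for each question about $q$, so we can afford only finitely many such
questions. We may ask more if we later withdraw them, by declaring
that they contain no holes. The difficulty is that the answer to a
withdrawn question need not be true.

The way around this difficulty is that few questions matter at any one
time. The latest list has fewer than $2^m$ strings, and each of them
that conflicts with the earlier lists can be excluded by a single
earlier list. So we can keep just $2^m$ questions standing without
weakening what the answers say. If $\psi(i,q)$ ever converges, then we
leave the standing questions in place forever, which makes all the
answers given so far binding. Hence, as soon as $X$ sees an answer
that is wrong, it knows that $\psi(i,q)$ cannot converge later unless
$q \in E$.

\medskip

We now give the formal construction of $K_2$, which has its own array
$(I_{e,t})$. Column $e$ is shared by \emph{processes} $(e,m,i,r)$, one
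for each $m$ and each $i,r \leq m$. Each process runs in \emph{rounds}
$n=0,1,\ldots$, and needs a new block for each round. At stage $t$, we
give the block $I_{e,t}$ to the process with $m \leq t$ that has been
waiting the longest for one, counting a process as waiting only from
stage $m$ on, and breaking ties effectively. If no process is waiting
then $I_{e,t} = \emptyset$. Thus every request for a block is
eventually granted.

Suppose that the process $(e,m,i,r)$ receives $I_{e,t}$ for its round
$n$. Let $\Omega$ be the set of all functions from $\{0,1\}^n$ to
$\{0,\ldots,2^m-1\}$, and let
\[
I_{e,t} = \{(e,t,q,f) : q \in J_m \wedge f \in \Omega\}.
\]
The positions in this block with a given $q$ form the \emph{question
about $q$ in round $n$}. We say that $(e,t,q,f)$ \emph{marks} a string
$\sigma \in \{0,1\}^n$ if $f(\sigma)=0$. A question \emph{stands} from
the time it is created until it is withdrawn.

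The round ends at the first stage $s>t$ such that, for at least
$(1-2^{-r})2^m$ many $q \in J_m$, the set $W_e[s]$ contains at least
half of the question about $q$. We say that these $q$ \emph{answer}
the round. At that stage, we do the following for each $q \in J_m$,
and then request a block for the next round. Only the questions of the
present process are involved.
\begin{enumerate}
\item[(a)] If $q$ does not answer the round, or
$\psi(i,q)[s]\converges$, then withdraw the question about $q$ in
round $n$.
\item[(b)] Otherwise, \emph{record} the list $L_n(q)$ of all $\sigma
\in \{0,1\}^n$ that are not marked by any position of this question
that is in $W_e[s]$. For each $\sigma \in L_n(q)$, select the least
$k<n$, if there is one, such that the question about $q$ in round $k$
is standing and $\sigma \uhr k \notin L_k(q)$. Withdraw all questions
about $q$ from rounds before $n$ that were not selected.
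\end{enumerate}
Notice that a question that still stands after its round has ended has
a recorded list, so (b) makes sense. The construction so far is
computable.

A position in the question about $q$ in round $n$ of some process is a
hole of $K_2$ if that question is never withdrawn, $q \notin E$, and
the position marks $X \uhr n$.

\medskip

We now verify properties (2) and (3). First, every recorded list has
fewer than $2^m$ elements. For if $|L_n(q)|=\ell$, then at least half
of the $f \in \Omega$ are nonzero on all of $L_n(q)$. So $1/2 \leq
(1-2^{-m})^\ell \leq \exp(-\ell 2^{-m})$, whence $\ell<2^m$.

It follows that, in each process, at most $2^m$ questions about $q$
stand at the end of any round. We claim that the following also holds
at the end of each round.
\begin{enumerate}
\item[($*$)] If $Y \in 2^\omega$ and $Y \uhr k \in L_k(q)$ for every
$k$ whose question about $q$ is standing, then $Y \uhr k \in L_k(q)$
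for every list $L_k(q)$ recorded so far.
\end{enumerate}
Case (a) does not affect this statement. In case (b), suppose that $Y$
satisfies the hypothesis of ($*$) at the end of round $n$. Then $Y
\uhr n \in L_n(q)$. If $Y \uhr k \notin L_k(q)$ for some $k<n$ whose
question was standing before the round ended, then one such $k$ would
have been selected, and its question would still stand. So there is no
such $k$, and ($*$) follows by induction.

Allowing for a round that never ends, each process has at most $2^m+1$
questions about $q$ that are never withdrawn. There are finitely many
processes for each $e$ and $m$. So for each $e$ and $m$, all but
finitely many of the blocks belonging to these processes consist
entirely of withdrawn questions.

Given a generic description $g$ of $E$, enumerate all withdrawn
questions, and all questions about numbers $q$ with $g(q)=1$. The
resulting set contains no holes. Its gap in a block consisting of
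withdrawn questions is $0$, and its gap in any other block belonging
to a process $(e,m,i,r)$ is at most the gap of $g^{-1}(1)$ in $J_m$.
By the previous paragraph, this set is large. So $K_2 \leq E$.
Similarly, using $X$, we can enumerate all withdrawn questions,
together with all positions that belong to a round $n$ and do not mark
$X \uhr n$. Now the corresponding gaps are $0$ and at most $2^{-m}$,
so again we have a solution. Thus property (2) holds.

For property (3), suppose that $W_e$ is a solution to $K_2$. Let $N$
be the set of pairs $(i,q)$ such that some process $(e,m,i,r)$ records
a list $L_n(q)$ with $X \uhr n \notin L_n(q)$. This set is $X$-c.e.

We claim that if $(i,q) \in N$ and $\psi(i,q)\converges$, then $q \in
E$. Consider a process witnessing that $(i,q) \in N$. Once $\psi(i,q)$
converges, case (a) always applies to $q$. So there is a last round in
which this process records a list for $q$, and the questions about $q$
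that stand at the end of that round are never withdrawn. By ($*$), one
of them, say from round $k$, has $X \uhr k \notin L_k(q)$. Then $W_e$
contains a position of this question that marks $X \uhr k$. That
position is not a hole, so $q \in E$.

We also claim that, for each $i$, the set
\[
D_i = \{q : (i,q) \in N \, \vee \, \psi(i,q)\converges\}
\]
has density $1$. Fix $r$, and choose $t_0$ so that the gap of $W_e$ in
$I_{e,t}$ is less than $2^{-r-1}$ for all $t \geq t_0$. Let $m \geq
\max(t_0,i,r)$, and consider the process $(e,m,i,r)$. Each of its
blocks $I_{e,t}$ has $t \geq t_0$, so the proportion of questions in
that block in which $W_e$ has gap greater than $1/2$ is less than
$2^{-r}$. Thus every round ends. In each round at most $2^{m-r}$
elements of $J_m$ fail to answer, so at most $2^{m-r}$ of them answer
only finitely many rounds.

Let $q \in J_m$ answer infinitely many rounds, and suppose that
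$\psi(i,q)\diverges$. Then infinitely many lists are recorded for $q$.
The class of all $Y$ such that $Y \uhr n \in L_n(q)$ for every
recorded list is $\Pi^0_1$, and has fewer than $2^m$ elements. Its
elements are therefore computable, so $X$ is not one of them, and
$(i,q) \in N$. Thus the gap of $D_i$ in $J_m$ is at most $2^{-r}$ for
all sufficiently large $m$, which proves the claim.

Finally, let $U$ be the $X$-c.e.\ set of positions $(i,q,y)$ of $K_1$
such that $(i,q) \in N$ or $\psi(i,q)\converges \neq y$. By the first
claim, $U$ contains no hole of $K_1$. Its gap in the $m$th block of
column $i$ exceeds the gap of $D_i$ in $J_m$ by at most $2^{-m}$, so
by the second claim $U$ is large. Thus property (3) holds.
\end{proof}

A random set need not yield any noncomputable information that all of
its generic descriptions can recover, so the above argument does not
apply to it. On the other hand, randomness lets us place holes where
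no c.e.\ set can avoid them, and a single problem is then enough. We
will use Solovay's characterization of Martin-L\"of randomness
(see~\cite{DowHir}): a Martin-L\"of random set belongs to only
finitely many members of any uniformly c.e.\ sequence of open classes
whose measures have a finite sum.

\begin{proof}[Proof of Theorem~\ref{randthm}]
Let $E$ be as in Lemma~\ref{extract}. We build a problem $K \leq E,Z$
with no c.e.\ solution. Only column $0$ is nonempty. Writing $h=2^m$,
let
\[
I_{0,m} = \{(q,y) : q \in J_m \wedge y<2^{2h}\}.
\]
Divide $J_{2m+2h}$ into intervals of length $h$, and assign one of
them to each of the $2^{m+2h}$ positions in this block. A position
$(q,y)$ is a hole if $q \notin E$ and its interval is disjoint from
$Z$. As before, $K \leq E$.

Given a generic description $g$ of $Z$, enumerate each position whose
interval meets $g^{-1}(1)$. No hole is enumerated. Call an interval of
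length $h$ \emph{sparse} if it contains fewer than $h/4$ elements of
$Z$. By Chebyshev's inequality, a given interval is sparse with
probability at most $4/h$. By Markov's inequality, the probability
that the proportion of sparse intervals in block $m$ exceeds
$2^{-m/2}$ is at most $4 \cdot 2^{-m/2}$. Since $Z$ is random, this
event occurs for only finitely many $m$. If a position is not
enumerated and its interval is not sparse, then $g$ is undefined on at
least a quarter of that interval. So for almost all $m$, our gap in
$I_{0,m}$ is at most $2^{-m/2}$ plus four times the gap of $\dom g$ in
$J_{2m+2h}$. Thus $K \leq Z$.

Suppose that $U$ is a c.e.\ solution. Let $D$ be the set of all $q$
such that $U$ contains at least half of the positions $(q,y)$. Then
$D$ is c.e., and it has density $1$ because $U$ is large. For $q \in D
\cap J_m$, let $U_q$ consist of the first $2^{2h-1}$ positions $(q,y)$
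to enter $U$. The class of sets that meet the interval of every
position in $U_q$ is clopen, and has measure
\[
(1-2^{-h})^{2^{2h-1}} \leq \exp(-2^{h-1}).
\]
These classes are uniformly c.e., and their measures have a finite
sum, as $|J_m|=h$. So for almost every $q \in D$, the interval of some
position in $U_q$ is disjoint from $Z$. That position is not a hole,
so $q \in E$. Thus $E$ has a c.e.\ subset of density $1$, contrary to
the choice of $E$.
\end{proof}

Although an embedded Turing degree cannot be half of a minimal pair,
it can be the join of one. To see this, we transfer to our setting the
fact, due to Arslanov, Cooper, and Kalimullin~\cite{ACK}, that a
semicomputable set and its complement form a minimal pair in the
enumeration degrees when neither is c.e. We identify a real with its
binary expansion.

\begin{prop}
\label{join}
Let $\rho \in (0,1)$ be a $\Delta^0_2$ real that is neither left-c.e.\
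nor right-c.e., for instance a $\Delta^0_2$ $1$-generic. Then in both
structures, the degree of $\mathcal R(\rho)$ is the join of a minimal
pair. Hence the degrees that are halves of minimal pairs, together
with $\mathbf 0$, do not form an ideal.
\end{prop}

\begin{proof}
Let $a_0,a_1,\ldots$ list the rationals, and let $(\rho_t)$ be a
computable sequence of rationals converging to $\rho$. Let $S_0$ and
$S_1$ be the sets of rationals below and above $\rho$, respectively.
Define a problem $K_0$ by letting $I_{e,t}=\{(e,t)\}$ if $a_e<\rho_t$
and $I_{e,t}=\emptyset$ otherwise, and making $(e,t)$ a hole if
$a_e>\rho$. Column $e$ is infinite and has no holes if $a_e \in S_0$,
and otherwise it is finite and consists of holes. So $S_0$ is
uniformly enumeration reducible to every solution, and some solution
is enumeration reducible to $S_0$. Define $K_1$ from $S_1$
symmetrically. Then neither $C_{K_j}$ is generically computable, and
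their join is uniformly equivalent to $\mathcal R(\rho)$.

If $A$ is nonuniformly generically reducible to both $C_{K_j}$, then
there are enumeration operators $V_0$ and $V_1$ such that each
$V_j^{S_j}$ is a generic description of $A$. On input $x$, search for
a value $v$ and finite sets $F_0,F_1$ of rationals such that $(x,v)
\in V_0^{F_0} \cap V_1^{F_1}$ and every element of $F_0$ is less than
every element of $F_1$. Either $F_0 \subseteq S_0$ or $F_1 \subseteq
S_1$, so $v=A(x)$. The search succeeds whenever both descriptions are
defined at $x$. Thus $A$ is generically computable. The last statement
follows by Corollary~\ref{maincor}.
\end{proof}

Our results do not give an exact description of the degrees that are
halves of minimal pairs. The pairs in Proposition~\ref{join}, like the
one in~\cite{Hir}, consist of degrees of sets of density $1$, and
Theorem~\ref{coarsethm} shows that one half must always contain a set
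that is close to being $\Delta^0_2$. We do not know how much more can
be said.

\begin{oq}
Must each half of a minimal pair in the (uniform or nonuniform)
generic degrees contain a set of density $1$?
\end{oq}

A natural test case is that of Cohen generic sets. Theorem~\ref{randthm}
shows that the sets whose degrees are halves of minimal pairs form a
null class, but for category we have only the statement about pairs
given by Theorem~\ref{coarsethm}.

\begin{oq}
Is the class of sets whose (uniform or nonuniform) generic degrees are
halves of minimal pairs meager?
\end{oq}

The proof of Theorem~\ref{main} does not appear to adapt directly to
this case. It relies on the lists $L_n(q)$ being exact, so that one
old list suffices to exclude each string on a new one. If we have only
a generic description of a set, then the most we can ask for is a list
of approximations to its initial segments. Successive approximations
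can then drift away from an old list gradually, and it seems that
preventing this drift would require infinitely many questions about
$q$ to stand forever.

\end{document}
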